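\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\inv}{^{-1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Abs}[1]{\lVert#1\rVert}
\newcommand{\gint}[1]{\lfloor#1\rfloor}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem*{rk}{Remark}

\begin{document}
\title[Dead ends in metabelian nilpotent groups]{Dead ends in metabelian
nilpotent groups for all finite generating sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F65, 20F18}
\begin{abstract}
We show that a metabelian nilpotent group on two generators, unless it is
virtually abelian, has dead ends of unbounded depth in each of its Cayley
graphs. We also show that lattices in metabelian Carnot groups, of any rank
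and any class, have bounded retreat depth in each of their Cayley graphs.
Both results come from a convexity property of word length.
\end{abstract}
\maketitle

\section{Introduction}
Fix an infinite group $\Gamma$ with a finite generating set $A$, and write
$\abs{g}$ for the word length of $g\in\Gamma$. The \emph{depth} of $g$ is
the least value of $\abs{\gamma}$ for which $\abs{g\gamma}>\abs{g}$. One
says that $\Gamma$ has \emph{deep pockets} with respect to $A$ if it has
elements of arbitrarily large depth.

Hyperbolic groups \cite{Bo} and Euclidean groups \cite{W1} never have deep
pockets. The lamplighter group has them for its standard generators
\cite{CT}, and in general the property depends on $A$ \cite{RW}. Warshall
\cite{W2} found the first group that has it for every $A$, namely the
discrete Heisenberg group. Bagnoud and Bodart \cite{BB} sharpened his
estimates and found deep pockets in the higher Heisenberg groups for
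certain generating sets.

These proofs use the isoperimetric problem in a normed plane to compute
word length up to an additive constant. In nilpotent groups of class two a
continuous model of this accuracy always exists, by a theorem of Stoll
\cite{St}. In class three that model fails, as Bodart showed in \cite{Bod},
and in higher class no general description of the shortest words is known.
This leaves open whether Warshall's theorem is peculiar to class two. We
show that it is not.

\begin{prop}\label{deep}
Let $\Gamma$ be a finitely generated metabelian nilpotent group that has
first Betti number two and is not virtually abelian. For every finite
generating set there is $\alpha>0$ such that infinitely many $g\in\Gamma$
have depth at least $\abs{g}^\alpha$.
\end{prop}

This covers the two-generator free metabelian nilpotent groups of every
class $\ge2$, and the filiform groups $\Z^k\rtimes\Z$ defined by one
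unipotent Jordan block of size $k\ge2$. It also covers every two-generator
nilpotent group of class at most four that is not virtually abelian, since
such groups are metabelian.

\begin{defin}
The \emph{retreat depth} of $g$ is the least $d$ such that $g$ lies in an
unbounded component of the subgraph of the Cayley graph spanned by the
elements of length at least $\abs{g}-d$.
\end{defin}

Bowditch asked whether retreat depth is always bounded
\cite[Question~8.4]{Be}. Erschler observed that it is not in the
lamplighter group, and Warshall \cite{W2} proved that it is in the
Heisenberg group. Here we can allow any rank as well as any class.

\begin{prop}\label{retreat}
Let $\Gamma$ be a lattice in a nontrivial metabelian Carnot group. Then
retreat depth is bounded on $\Gamma$ for every finite generating set.
\end{prop}

Examples are the finitely generated torsion-free groups of class two, the
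free nilpotent groups of class three, the free metabelian nilpotent groups
of all ranks and classes, and all nilpotent groups $\Z^k\rtimes\Z$. We do
not settle either question for arbitrary nilpotent groups. Both proofs need
the commutator subgroup to be abelian; the first also needs rank two, and
the second needs dilations.

Neither proof identifies a shortest word. Instead we show that, among words
whose images in the abelianization stay close together, length is convex up
to a bounded error. A random word can therefore be replaced by a single
word representing its mean value, and constructions need only be correct on
average.

Section~\ref{prel} sets up notation and collects the known facts that we
use. Section~\ref{sdeep} contains the convexity property and the proof of
Proposition~\ref{deep}. Proposition~\ref{retreat} is proved in
Section~\ref{sret}.

\section{Preliminaries}\label{prel}
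Except at one point in the proof of Proposition~\ref{deep}, $\Gamma$ is a
lattice in a simply connected metabelian nilpotent Lie group $G$ of class
$s$. The letters $C$ and $c$ denote positive constants that depend only on
$\Gamma$ and $A$ and may change from line to line; ``bounded'' has the
corresponding meaning. Words are in the alphabet $A\cup A\inv$. We write
$l(w)$ for the number of letters of $w$, and we use $w$ also for the
element it represents.

The group $M=[G,G]$ is a vector space, and we write its operation
additively. Let $\phi\colon G\to V=G/M$ be the quotient map and let
$M=M_2\supset\dots\supset M_{s+1}=0$ be the terms of the lower central
series. Then $L=\phi(\Gamma)$ is a lattice in $V$, and
$\Lambda=\Gamma\cap M$ meets each $M_k$ in a lattice \cite[Chapter~II]{R}.
We give $M$ any norm, and we give $V$ the norm whose unit ball is the
convex hull of $\pm\phi(A)$. Thus $\Abs{\phi(w)}\le l(w)$. Conversely,
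every $v\in L$ is the image of a word of length at most $\Abs{v}+C$
(see \cite{W1}).

Conjugation by $g$ acts on $M$ by a linear map that depends only on
$x=\phi(g)$. We call it $T_x$ or $T_g$. It is a polynomial in $x$ of degree
at most $s-2$, and
\[
T_{x+y}=T_xT_y,\qquad (T_x-1)M_k\subset M_{k+1}.
\]
With the convention $[e,g]=ege\inv g\inv$ we have
\begin{equation}\label{cocycle}
[e,gh]=[e,g]+T_g[e,h],\qquad [fe,g]=[f,g]+T_f[e,g].
\end{equation}
The standard distortion estimates \cite{G,O} give, for $m\in\Lambda$,
\begin{equation}\label{dist}
\Abs{m}\le C\abs{m}^s,\qquad \abs{m}\le C\Abs{m}^{1/2},\qquad
\abs{m}\le C\Abs{m}^{1/s}\text{ if }m\in M_s.
\end{equation}

Each coset of $M$ is an affine space. A random element $mg$ of the coset
$Mg$ therefore has a \emph{mean} $\E(mg)=(\E m)g$, which does not depend on
the choice of $g$ in the coset.

Finally, we use a theorem of Stromquist and Woodall \cite{SW}: given $N$
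nonatomic probability measures on an interval and $\theta\in[0,1]$, there
is a union of subintervals, their number bounded in terms of $N$, to which
every one of the measures gives mass $\theta$. We need it in the following
discrete form.

\begin{lem}\label{split}
Let $v_1$, \dots, $v_n\in\R^d$, and let $\theta_1$, \dots, $\theta_D\ge0$
have sum $1$. Then $\{1,\dots,n\}$ has a partition into sets $I_1$, \dots,
$I_D$ such that, for each $j$,
\begin{itemize}
\item $I_j$ is a union of at most $N$ intervals and
\item $\sum_{i\in I_j}v_i-\theta_j\sum_{i=1}^nv_i$ is a linear combination
of at most $N$ of the $v_i$, with coefficients in $[-1,1]$.
\end{itemize}
Here $N$ depends only on $d$ and $D$.
\end{lem}

\begin{proof}
Let $v$ be the function on $(0,n]$ equal to $v_i$ on $(i-1,i]$. Apply the
theorem to the positive and negative parts of its coordinates, normalized,
ignoring those that vanish. This gives a set $J_1$ with
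$\int_{J_1}v=\theta_1\int v$. Repeat with $v$ restricted to the complement
of $J_1$, and so on. We obtain a partition into sets $J_j$ with
$\int_{J_j}v=\theta_j\int v$ and boundedly many endpoints. Put $i$ in $I_j$
if $(i-1,i]\subset J_j$, and distribute the boundedly many remaining
indices arbitrarily.
\end{proof}

\section{Proof of Proposition~\ref{deep}}\label{sdeep}
We first state the convexity property. It holds in every rank and will be
used again in the next section.

\begin{defin}
Let $z=(z_0,\dots,z_n)$ be a sequence in $V$. A word \emph{$R$-follows} $z$
if it can be cut into blocks $t_1\cdots t_n$, possibly empty, with
$l(t_i)\le R$ and $\Abs{\phi(t_1\cdots t_i)-z_i}\le R$ for all $i$,
including $i=0$. We let $P(z)\subset M$ be the convex hull of the vectors
$T_{z_i}m$ with $0\le i\le n$ and $\Abs{m}\le1$.
\end{defin}

\begin{prop}\label{convex}
For every $R$ there is $C_R$ with the following property. Let $w$ be a
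random word taking finitely many values, all of which $R$-follow the same
sequence $z$ and have the same image in $V$. Suppose that $\gamma\in\Gamma$
and $\gamma=m\cdot\E w$, where $m\in KP(z)$ and $K\ge1$. Then
\[
\abs{\gamma}\le\E\,l(w)+C_R\sqrt{K}.
\]
\end{prop}

Its proof is given at the end of the section. Until then we assume that
$\dim V=2$ and $s\ge2$, and we fix $a$, $b\in\Gamma$ whose images form a
basis of $V$. Let $S$ be the finite set of elements $a^ib^je$ with
$0\le i,j\le s$ and $e\in\{1,a,b\}$.

We need two lemmas. The first will let us move in the directions of $M$ at
bounded cost. Its proof corrects an error one term of the lower central
series at a time, using longer and longer pieces of a path. Hakavuori and
Le Donne use a similar scheme in \cite{HL}.

\begin{lem}\label{ball}
Let $\beta=s^{-2s}$, let $\ell$ be sufficiently large and let $w$ be a
geodesic word of length at least $\ell$. Let $Q$ be the convex hull of the
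vectors $\pm[e,p]$, where $e\in S$ and $p$ is a prefix of $w$ of length at
most $\ell$. Then $Q$ contains the ball of radius $c\ell^\beta$ about $0$
in $M$.
\end{lem}

\begin{proof}
Write $w=s_1s_2\cdots$ and $x_i=\phi(s_1\cdots s_i)$. Let $\rho\ge1$, and
suppose that $\Abs{x_i}\le\rho$ for all $i\le j$. Choose
$\sigma_i\in\Gamma$ with $\phi(\sigma_i)=x_i$, $\abs{\sigma_i}\le C\rho$
and $\sigma_0=1$. Then $s_1\cdots s_j\sigma_j\inv$ is the sum of the $j$
elements $\sigma_{i-1}s_i\sigma_i\inv$ of $\Lambda$, and each has norm at
most $C\rho^s$. By \eqref{dist} we get $j\le C(j\rho^s)^{1/2}+C\rho$, so
$j\le C\rho^s$. Hence, provided $C\rho^s\le\ell$, there is a prefix $p$
with $l(p)\le C\rho^s$ and $\Abs{\phi(p)}\ge\rho$.

For one of $e=a$ and $e=b$ we then have $[e,p]\equiv D[a,b]$ modulo $M_3$,
with $\abs{D}\ge c\rho$. Fix $k$ with $2\le k\le s$ and consider the
vectors
\[
u_i=(T_a-1)^i(T_b-1)^{k-2-i}[e,p],\qquad 0\le i\le k-2.
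\]
They lie in $CQ$, because $T_f[e,p]=[fe,p]-[f,p]$. Their norms are at most
$C\rho^{s^2}$, by \eqref{dist}. Modulo $M_{k+1}$ they are $D$ times a fixed
spanning set of $M_k/M_{k+1}$. So any $m\in M_k$ with $\Abs{m}\le\rho$ is
congruent modulo $M_{k+1}$ to a combination of the $u_i$ with bounded
coefficients. That is,
\[
m\in m'+CQ\quad\text{for some }m'\in M_{k+1}\text{ with }
\Abs{m'}\le C\rho^{s^2}.
\]

Start with $k=2$ and $\rho=\ell^\beta$, and apply this $s-1$ times. The
prefixes required have length at most $C\ell^{\beta s^{2s-3}}$, which is
less than $\ell$. Since $M_{s+1}=0$, the ball of radius $\ell^\beta$ lies
in $CQ$.
\end{proof}

The second lemma deals with the directions of $V$. The use of cyclic
permutations, and the observation that a shortest word for a central
element cannot be thin, are taken from \cite{W2}.

\begin{lem}\label{subword}
Let $w$ be a geodesic word of sufficiently large length $n$ representing
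an element $g\in M_s$. Let $\ell$ be an integer with $1\le\ell\le n$, and
let $v\in V$ satisfy $\Abs{v}\le c\ell$. Then $w$ has a cyclic subword $u$
with $l(u)\le\ell$ and $\Abs{\phi(u)+v}\le\Abs{\phi(u)}$.
\end{lem}

\begin{proof}
We may assume that $0<\Abs{v}\le\ell$. Let $\eta=v/\Abs{v}$, and let $\xi$
be a unit vector at which the unit ball has a supporting line parallel to
$v$. For each $\lambda$, the convex function
$\mu\mapsto\Abs{\lambda\xi+\mu\eta}$ has its minimum $\abs{\lambda}$ at
$\mu=0$. It follows that the coordinates of any $x=\lambda\xi+\mu\eta$ are
at most $2\Abs{x}$ in absolute value, and that $\Abs{x+v}\le\Abs{x}$ when
$\mu\le-\Abs{v}$.

Suppose that there is no such $u$. Then every cyclic subword of length at
most $\ell$ has $\eta$-coordinate greater than $-\Abs{v}$. Write
$w=s_1\cdots s_n$ and $\phi(s_1\cdots s_i)=\lambda_i\xi+\mu_i\eta$. Cut the
prefix $s_1\cdots s_i$ and the complementary suffix into such subwords.
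Since $\phi(w)=0$, we find that $\abs{\mu_i}\le W=2n\Abs{v}/\ell$.

Choose one-parameter subgroups $X^t$ and $Y^t$ of $G$, with bounded
infinitesimal generators, projecting to $t\xi$ and $t\eta$. Put
$\sigma_i=X^{\lambda_i}Y^{\mu_i}$. Then $g$ is the sum over $i$ of
\[
\sigma_{i-1}s_i\sigma_i\inv=T_{\lambda_{i-1}\xi}\Bigl([Y^{\mu_{i-1}},s_i]
+s_iY^{\mu_{i-1}-\mu_i}X^{\lambda_{i-1}-\lambda_i}\Bigr).
\]
The second term in parentheses is a bounded element of $M$. By
\eqref{cocycle}, the first is a sum of at most $W+1$ terms $T_ym$ with
$\Abs{y}\le W\le2n$ and $m$ bounded. Hence $\Abs{g}\le Cn(W+1)n^{s-2}$.
On the other hand $n^s\le C\Abs{g}$ by \eqref{dist}. So $n\le C(W+1)$,
which for large $n$ bounds $\Abs{v}/\ell$ below by a positive constant.
Any smaller constant will serve as $c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{deep} assuming
Proposition~\ref{convex}]
Suppose first that $\Gamma$ is torsion-free, so that it is a lattice in a
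group $G$ as above. Let $g\in\Lambda\cap M_s$ have large length $n$, and
put $\ell=\gint{n^{\beta/(2s)}}$. We claim that
\begin{equation}\label{almost}
\abs{g\gamma}\le n+C\quad\text{whenever }\abs{\gamma}\le c\ell.
\end{equation}

Since $g$ is central, every cyclic permutation of a geodesic word for $g$
is again one. By Lemma~\ref{subword} there is thus a geodesic word $w'u$
for $g$ with $l(u)\le\ell$ and $\Abs{\phi(u)+\phi(\gamma)}\le l(u)$. Choose
a word $f$ with $\phi(f)=\phi(u)+\phi(\gamma)$ and $l(f)\le l(u)+C$. The
word $w'f$ has length at most $n+C$ and represents $h=gu\inv f$. Moreover
$g\gamma=mh$, where $m=\gamma f\inv u\in\Lambda$. By \eqref{dist},
$\Abs{m}\le Cn^{\beta/2}$.

For $e\in S$ and each decomposition $w'=pq$, consider the two words
\[
epe\inv qf\qquad\text{and}\qquad peqe\inv f.
\]
The first represents $[e,p]\,h$. Since $q=p\inv gu\inv$ and $g$ is central,
the second represents $\bigl(-[e,p]+[e,u\inv]\bigr)h$. We have
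$\Abs{[e,u\inv]}\le Cn^{\beta/2}$ and $l(w')\ge n/2$. By Lemma~\ref{ball},
every linear functional of norm one on $M$ therefore takes a value at least
$cn^\beta-Cn^{\beta/2}>\Abs{m}$ at one of the vectors $[e,p]$ or
$-[e,p]+[e,u\inv]$. So $m$ lies in the convex hull of these vectors.

It follows that $g\gamma$ is the mean of a random word chosen from the
words above. All of them have length at most $n+C$. With $R$ bounded, all
of them $R$-follow the sequence of images in $V$ of the prefixes of $w'f$.
Proposition~\ref{convex}, with $K=1$, now gives \eqref{almost}.

If $\Gamma$ has torsion, its torsion elements form a finite normal
subgroup. The quotient satisfies our hypotheses, and passing to it changes
lengths by a bounded amount. So in all cases there are an integer $C_0$ and
arbitrarily long elements $g$ such that $\abs{g\gamma}\le\abs{g}+C_0$ for
$\abs{\gamma}\le r$, where $r=c\abs{g}^{\beta/(2s)}$. We finish as in
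\cite{W1}. Starting from $g$, move to a longer element within distance
$r/(C_0+1)$ for as long as this is possible. After at most $C_0$ moves we
reach an element whose depth exceeds $r/(C_0+1)$ and whose length is
between $\abs{g}$ and $\abs{g}+C_0$. Any positive $\alpha<\beta/(2s)$ will
do.
\end{proof}

We turn to Proposition~\ref{convex}, and $V$ again has any dimension. The
following lemma is the case of a single word.

\begin{lem}\label{absorb}
Let $w=s_1\cdots s_n$ be a word, let $x_i=\phi(s_1\cdots s_i)$ and let
$K\ge1$. If $m\in\Lambda\cap KP(x_0,\dots,x_n)$, then
$\abs{mw}\le n+C\sqrt{K}$.
\end{lem}

\begin{proof}
Call a vector $T_{x_i}\lambda$ \emph{integral} if $\lambda\in\Lambda$ and
$\Abs{\lambda}\le CK$. Inserting a shortest word for $\lambda$ after $s_i$
multiplies $w$ on the left by $T_{x_i}\lambda$ and adds at most $C\sqrt{K}$
letters. The effects of several insertions add. So it suffices to write $m$
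as a sum of boundedly many integral vectors.

We show, for $k=2$, \dots, $s+1$, that $m$ is a sum of
\begin{itemize}
\item boundedly many integral vectors,
\item one bounded element of $M$ and
\item boundedly many vectors $T_{x_i}m'$ with $m'\in M_k$ bounded.
\end{itemize}
By Carath\'eodory's theorem, $m$ is a sum of boundedly many vectors
$T_{x_i}m'$ with $\Abs{m'}\le K$. Rounding each $m'$ to $\Lambda$ gives the
case $k=2$.

To pass from $k$ to $k+1$, expand each $m'$ in a fixed basis of
$\Lambda\cap M_k$ and split off the integer parts of the coefficients. What
remains are terms $\theta T_{x_i}\lambda$, where $\theta\in[0,1]$ and
$\lambda$ is a basis vector. We have
\[
\theta T_{x_i}\lambda=\theta\lambda+\theta\sum_{j=1}^iv_j,\qquad
v_j=T_{x_j}\lambda-T_{x_{j-1}}\lambda=T_{x_{j-1}}(T_{s_j}-1)\lambda.
\]
The term $\theta\lambda$ is bounded. By Lemma~\ref{split},
$\theta\sum v_j$ equals $\sum_{j\in I}v_j$ plus boundedly many bounded
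multiples of single $v_j$, where $I$ is a union of boundedly many
intervals. The sum over $I$ telescopes to boundedly many integral vectors.
The other terms have the required form, since $(T_{s_j}-1)\lambda$ is a
bounded element of $M_{k+1}$.

For $k=s+1$ the terms of the third kind vanish. The bounded element then
lies in $\Lambda$, because $m$ and all the other terms do. As $x_0=0$, it
is itself integral.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{convex}]
In this proof constants may depend on $R$. By Carath\'eodory's theorem we
can keep $\E w$ and $\E\,l(w)$ unchanged and assume that $w$ takes only
$D\le\dim M+2$ values $w_j=t_{j1}\cdots t_{jn}$, with probabilities
$\theta_j$. Put $x_{ji}=\phi(t_{j1}\cdots t_{ji})$. Choose words $c_{ji}$
of bounded length with $\phi(c_{ji})=x_{1i}-x_{ji}$, taking $c_{j0}$ and
$c_{jn}$ to be empty. Then
\[
c_{j,i-1}\inv t_{ji}c_{ji}=m_{ji}t_{1i}
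\]
for some bounded $m_{ji}\in\Lambda$. Let
$u_{ji}=T_{x_{1,i-1}}m_{ji}\in CP(z)$. For every function
$\kappa\colon\{1,\dots,n\}\to\{1,\dots,D\}$ we have
\begin{equation}\label{splice}
\prod_{i=1}^nc_{\kappa(i),i-1}\inv t_{\kappa(i),i}\,c_{\kappa(i),i}
=\Bigl(\sum_{i=1}^nu_{\kappa(i),i}\Bigr)w_1.
\end{equation}
When $\kappa$ is the constant $j$, the left side is $w_j$. Hence
$\E w=\bigl(\sum_j\theta_j\sum_iu_{ji}\bigr)w_1$.

Apply Lemma~\ref{split} to the vectors
$v_i=\bigl(u_{ji},l(t_{ji})\bigr)_{j\le D}\in(M\times\R)^D$, and let
$\kappa=j$ on $I_j$. In \eqref{splice} the words $c_{ji}$ cancel except at
the boundedly many places where $\kappa$ changes. Let $w^*$ be the word
left after these cancellations. By the choice of the $I_j$,
\[
l(w^*)\le\E\,l(w)+C,\qquad w^*=m'\cdot\E w\quad\text{with }m'\in CP(z).
\]
So $\gamma=(m-m')w^*$, and $m-m'\in\Lambda\cap CKP(z)$. Each $z_i$ is
within $R$ of the image of a prefix of $w^*$. Hence $P(z)\subset CP(x)$,
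where $x$ is the sequence of these images. Lemma~\ref{absorb}, applied to
$w^*$, gives the result.
\end{proof}

Proposition~\ref{deep} is now established.

\section{Proof of Proposition~\ref{retreat}}\label{sret}
Now $G$ is a Carnot group: its Lie algebra has a grading
$V_1\oplus\dots\oplus V_s$ and is generated by $V_1$. We identify $V$ with
$V_1$. For $\tau>0$ the dilation $\delta_\tau$ is the automorphism of $G$
that multiplies $V_k$ by $\tau^k$. We assume no relation between the
grading and $\Gamma$ or $A$.

Extend word length to $G$ by choosing a relatively compact set $F\ni1$ of
representatives for $\Gamma\backslash G$ and setting
$\abs{\gamma f}=\abs{\gamma}$ for $\gamma\in\Gamma$ and $f\in F$. Right
multiplication by a bounded element changes this function by a bounded
amount.

Dilations do not preserve $\Gamma$, and rounding a dilated word creates
errors along its whole length. The next result shows that these errors can
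be made to add up to an automorphism which does not depend on the word.

\begin{prop}\label{dilate}
There is a continuous path $H_t$, $0\le t\le1$, of automorphisms of $G$,
with $H_0$ the identity, such that for all $g\in G$, $t\in[0,1]$ and
$\tau\in(0,1]$
\begin{itemize}
\item $\abs{H_t(g)}\le\abs{g}+C$ and
\item $\abs{H_1(\delta_\tau g)}\le\tau\abs{g}+C\sqrt{(1-\tau)\abs{g}}+C$.
\end{itemize}
\end{prop}

\begin{rk}
The function $C\sqrt{k}-k$ is bounded above, so the second bound is also at
most $\abs{g}+C$. Thus the ball of radius $n$ in $G$ can be contracted to a
point inside the ball of radius $n+C$.
\end{rk}

\begin{proof}[Proof of Proposition~\ref{retreat} assuming
Proposition~\ref{dilate}]
Let $g\in\Gamma$, $g\ne1$. Follow the path $H_t\inv(g)$ as $t$ goes from
$0$ to $1$, and then the path $\delta_\tau\inv H_1\inv(g)$ as $\tau$
decreases from $1$ toward $0$. This is an unbounded continuous path in $G$
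starting at $g$. By Proposition~\ref{dilate} and the remark, every point
$h$ on it satisfies $\abs{g}\le\abs{h}+C$. Take closely spaced points on
the path, replace each by a nearby element of $\Gamma$, and join
consecutive elements by geodesics in the Cayley graph. These geodesics have
bounded length. We obtain an unbounded edge path from $g$ all of whose
vertices have length at least $\abs{g}-C$.
\end{proof}

For Proposition~\ref{dilate} we need a classical property of splines, which
goes back to Schoenberg \cite{Sc}. Normalize Lebesgue measure on $V$ so
that $L$ has covolume one.

\begin{lem}\label{spline}
There is a continuous, compactly supported probability density $B$ on $V$
such that
\[
\sum_{e\in L}B(x+e)\,p(x+e)=\int_VBp
\]
for every $x\in V$ and every polynomial $p$ of degree at most $s$.
\end{lem}

\begin{proof}
Let $B$ be the convolution of $s+1$ copies of the indicator function of a
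fundamental parallelepiped of $L$. The left side is continuous and
$L$-periodic in $x$, with mean $\int Bp$. Its Fourier coefficient at a
nonzero point of the dual lattice is a combination of derivatives of
$\widehat B$ of order at most $s$ at that point. These vanish, because
$\widehat B$ is the $(s+1)$st power of a smooth function that vanishes
there.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{dilate}]
Write each letter $a\in A\cup A\inv$ as $a=m_a\exp(v_a)$, with $m_a\in M$
and $v_a=\phi(a)$. Let $Y$ have density $B$, and let $f=(f_a)$ be
independent of $Y$ and uniform on $[0,1)^{A\cup A\inv}$. Define
\[
y=Y-\sum_af_av_a,\qquad H_t(g)=\bigl(t\,\E[\exp y,g]\bigr)\,g,
\]
where the bracket is the group commutator. By \eqref{cocycle}, $H_t$ is an
endomorphism of $G$. It induces the identity on $V$, so it is an
automorphism. Note that $H_1(g)$ is the mean of $\exp(y)\,g\exp(-y)$.

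The sets $H_t(F)$ and $H_1(\delta_\tau F)$ are uniformly bounded, so we may
assume that $g\in\Gamma$. Let $s_1\cdots s_n$ be a geodesic word for $g$.
Put $x_i=\phi(s_1\cdots s_i)$, and let $N_a(i)$ be the number of
occurrences of $a$ in $s_1\cdots s_i$. Let $P=P(\tau x_0,\dots,\tau x_n)$.

We begin with the second inequality. We shall delete letters at random,
keeping a proportion $\tau$ of each kind at evenly spaced occurrences. Let
$\omega=(\omega_a)$ be uniform on $[0,1)^{A\cup A\inv}$, and let $f_a(i)$
be the fractional part of $\tau N_a(i)+\omega_a$. Keep the letter $s_i=a$
exactly when
\[
\gint{\tau N_a(i)+\omega_a}>\gint{\tau N_a(i-1)+\omega_a},
\]
that is, when $f_a(i-1)\ge1-\tau$. The kept letters form a random word $w$
with $\E\,l(w)=\tau n$. Put $\Omega=\sum_a\omega_av_a$ and, given $\omega$,
choose $e\in L$ with probability $B(\Omega+e)$. If we start at $e$ and
follow the kept letters among $s_1$, \dots, $s_i$, we arrive at
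\[
e+\sum_a\gint{\tau N_a(i)+\omega_a}v_a=\tau x_i+y_i,\qquad
y_i=\Omega+e-\sum_af_a(i)v_a.
\]
The $y_i$ are bounded, and $y_0=e$. For each $i$, the vector
$f(i)=(f_a(i))$ is a function of $\omega$ and has the same law as $f$. By
Lemma~\ref{spline}, conditionally on $\omega$, the vector $\Omega+e$ has
the same moments as $Y$ up to degree $s$. Consequently
\begin{equation}\label{moments}
\E\,\Phi(f(i),y_i)=\E\,\Phi(f,y)
\end{equation}
whenever $\Phi$ is a polynomial of degree at most $s$ in its second
argument whose coefficients are bounded measurable functions of the first.

We now compare the means of the two random elements
\[
h=\exp(y_0)\,w\exp(-y_n),\qquad h'=\exp(y)\,\delta_\tau(g)\exp(-y),
\]
both of which project to $\tau x_n$. For $x$, $v\in V$ let
$I(x,v)=\exp(x)\exp(v)\exp(-x-v)\in M$. This is a polynomial in $(x,v)$ of
degree at most $s$. Telescoping gives
\begin{align*}
h\exp(-\tau x_n)&=\sum_{i\text{ kept}}\Bigl(T_{\tau x_{i-1}+y_{i-1}}m_{s_i}
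+I(\tau x_{i-1}+y_{i-1},v_{s_i})\Bigr)\\
&\qquad+I(\tau x_n+y_n,-y_n),\\
h'\exp(-\tau x_n)&=\sum_{i=1}^n\Bigl(T_{\tau x_{i-1}+y}\,\delta_\tau m_{s_i}
+I(\tau x_{i-1}+y,\tau v_{s_i})\Bigr)\\
&\qquad+I(\tau x_n+y,-y).
\end{align*}
The final terms have equal means, by \eqref{moments}. Now fix $i$ and let
$a=s_i$. In computing the mean of the $i$th term of the first sum,
\eqref{moments} lets us replace $y_{i-1}$ by $y$, and the event that $s_i$
is kept by the event $f_a\ge1-\tau$.

Consider the terms involving $I$. Condition on $Y$ and on all coordinates
of $f$ other than $f_a$. This fixes $x=\tau x_{i-1}+y+f_av_a$. Put
$J(r)=I(x,rv_a)$, so that $I(x+rv_a,r'v_a)=J(r+r')-J(r)$. The two
conditional means are
\[
\int_{1-\tau}^1\bigl(J(1-r)-J(-r)\bigr)\,dr\qquad\text{and}\qquad
\int_0^1\bigl(J(\tau-r)-J(-r)\bigr)\,dr.
\]
Both equal $\int_0^\tau J-\int_{-1}^{\tau-1}J$, so they agree. The means of
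the terms involving $m_a$ differ by
\[
T_{\tau x_{i-1}}\,\E\Bigl(T_y\bigl(\mathbf{1}_{\{f_a\ge1-\tau\}}m_a
-\delta_\tau m_a\bigr)\Bigr)\in C(1-\tau)P.
\]
Summing over $i$ and using $\E h'=H_1(\delta_\tau g)$, we obtain
\begin{equation}\label{mean}
\E h=m\cdot H_1(\delta_\tau g)\quad\text{with }m\in C(1-\tau)nP.
\end{equation}

It remains to repair the two ends. Let $\gamma\in\Gamma$ satisfy
$H_1(\delta_\tau g)\in\gamma F$. Then $\gamma=H_1(\delta_\tau g)\,k$ with
$k$ bounded, and $\phi(k)-y_n=\phi(\gamma)-(\tau x_n+y_n)$ lies in $L$.
Choose words $u$ and $u'$ of bounded length with $\phi(u)=y_0$ and
$\phi(u')=\phi(k)-y_n$. We can write $u=m'\exp(y_0)$ and
$u'=\exp(-y_n)\,m''k$ with $m'$, $m''\in M$ bounded, and then
\[
uwu'=(m'+T_{\tau x_n}m'')\,hk.
\]
By \eqref{mean}, the mean of $uwu'$ differs from $\gamma$ by an element of
$KP$, where $K=C(1+(1-\tau)n)$. The random word $uwu'$ takes finitely many
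values, all with image $\phi(\gamma)$. With $R$ bounded, they all
$R$-follow $(0,\tau x_0,\dots,\tau x_n,\tau x_n)$. Their mean length is at
most $\tau n+C$. Proposition~\ref{convex} gives
\[
\abs{H_1(\delta_\tau g)}=\abs{\gamma}\le\tau n+C\sqrt{1+(1-\tau)n},
\]
which is the second inequality.

For the first inequality take $\tau=1$. Then every letter is kept, every
$y_i$ equals $e$, and \eqref{mean} says that $\E h=H_1(g)$. Replace $e$ by
$0$, independently, with probability $1-t$. The mean of $h$ becomes
$H_t(g)$. The previous paragraph, with $H_t(g)$ in place of
$H_1(\delta_\tau g)$, now gives $\abs{H_t(g)}\le n+C$.
\end{proof}

With this, Proposition~\ref{retreat} is proved.

\end{document}
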